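\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jap}[1]{\langle#1\rangle}

\begin{document}

\title[Gevrey regularity for kinetic equations]
{A short proof of Gevrey regularity\\ for a class of kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35H10, 35B65, 35R11}

\begin{abstract}
We give a short proof of Gevrey regularity for the linear and semilinear
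kinetic equations with velocity diffusion of order $2\sigma$ considered by
Chen, Li and Xu, and we lower their Gevrey index to $1+1/(2\sigma)$. Because
the operator is nonlocal, their statements are false without a condition at
large velocities, as two examples show. The condition that we add is
necessary as well as sufficient. It holds for every distribution with bounded
velocity support.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper is concerned with the operator
\begin{equation}\label{P}
 \p=X+a(t,x,v)A,\qquad X=\partial_t+v\cdot\partial_x,\qquad
 (t,x,v)\in\RR\times\RR^n\times\RR^n .
\end{equation}
Here $a>0$, $0<\sigma<1$, and $A=(-\widetilde\triangle_v)^\sigma=p(D_v)$ has
the symbol
\[
 p(\eta)=\big\{|\eta|^\sigma\omega(\eta)+|\eta|(1-\omega(\eta))\big\}^2,
\]
where $\omega:\RR^n\to[0,1]$ is smooth, vanishes for $|\eta|\le1$ and equals
$1$ for $|\eta|\ge2$. We write $y=(t,x)$, $z=(y,v)$ and $d=2n+1$.

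The interest of \eqref{P} comes from the Boltzmann equation without angular
cutoff, whose collision term acts like a fractional Laplacian in $v$
\cite{ADVW}. The case $\sigma=1$ belongs to the Gevrey theory of Derridj and
Zuily \cite{DZ} and Durand \cite{Dur}. For $1/3<\sigma<1$, smoothness of
solutions was obtained by Morimoto and Xu \cite{MX}. Lerner, Morimoto and
Pravda-Starov \cite{LMP} found the optimal subelliptic estimate for all
$\sigma$, and deduced smoothness under hypotheses that are global in $v$.
Alexandre \cite{Al} gave an elementary approach to such estimates, based on
the work of Bouchut \cite{Bou}. Gevrey smoothing of index $1+1/(2\sigma)$ is
known for the Cauchy problem near equilibrium, both for the Kac equation
\cite{LMPX} and for the Boltzmann equation \cite{CHLZ}.

Recall that a smooth function $f$ on an open set $\Omega$ lies in
$G^s(\Omega)$ if each compact subset of $\Omega$ admits a constant $C$ such
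that $|\partial^\alpha f|\le C^{|\alpha|+1}(|\alpha|!)^s$ there for all
$\alpha$. This class is stable under products, differentiation and
composition, and for $s>1$ it contains cutoff functions (see \cite{Ro}).

The only treatment of interior Gevrey regularity for \eqref{P} that we know is
due to Chen, Li and Xu \cite{CLX}. Let
$\delta=\max\{\frac\sigma4,\frac\sigma2-\frac16\}$, $s\ge2/\delta$ and
$a\in G^s(\RR^d)$. Their Theorem 1.1 states that $\p u\in G^s(\RR^d)$ implies
$u\in G^s(\RR^d)$ for distributions $u$. Their Theorem 1.2 states the same
conclusion for locally bounded solutions of $\p u=F(z,u)$ with $F\in G^s$.

\emph{As printed, these two statements are false.} For instance, when $a=1$
the function
\begin{equation}\label{ex}
 u=\exp\Big(i(tv_1-x_1)-\int_0^tp(re_1)\,dr\Big)
\end{equation}
solves $\p u=0$, and it is not Gevrey in $t$ if $\omega(te_1)$ is not. A
better choice of $\omega$ does not help: for every $\omega$ there is a bounded
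$u\notin C^3$ with $\p u\in G^s(\RR^d)$ (Section \ref{s5}). The reason is that
$A$ carries oscillations in $(t,x)$ from arbitrarily large velocities to
bounded ones. So a hypothesis has to be added, and we add one that the
conclusion itself implies.

Let $U\subset\RR^{n+1}$ and $V\subset\RR^n$ be open and let
$\Omega=U\times V$; the setting of \cite{CLX} is $\Omega=\RR^d$. A
distribution $u$ on $U\times\RR^n$ is \emph{tempered in $v$} if
$\phi(y)u\in\mathcal S'(\RR^d)$ for all $\phi\in C_0^\infty(U)$. This gives a
meaning to $Au$, which is not defined for an arbitrary distribution. Our
condition on the velocity tail of $u$ is
\begin{equation}\label{T}\tag{T}
 u=u_0+u_1,\qquad
 \supp u_0\subset U\times K\ \text{ for a compact }K\subset V,\qquad
 u_1,\,Au_1\in G^s(\Omega).
\end{equation}
No regularity is asked of $u_0$. The first result is the following.

\begin{thm}\label{th1}
Let $0<\sigma<1$, $s\ge1+\frac1{2\sigma}$ and $0<a\in G^s(\Omega)$. Let $u$ be
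tempered in $v$, with $\p u\in G^s(\Omega)$. Then $u\in G^s(\Omega)$ if and
only if \eqref{T} holds. In particular, $u\in G^s(\Omega)$ whenever $u$ is
supported in $U\times K$ for a compact $K\subset V$.
\end{thm}

The same argument handles the semilinear equation
\begin{equation}\label{NL}
 \p u=F(z,u)\quad\text{in }\Omega .
\end{equation}
We identify $\CC$ with $\RR^2$. A real solution with
$F\in G^s(\Omega\times\RR)$ is covered by using $F(z,\RE q)$, $q\in\CC$.

\begin{thm}\label{th2}
Let $\sigma,s,a$ be as in Theorem \ref{th1} and let
$F\in G^s(\Omega\times\CC)$. Let $u$ be tempered in $v$, locally bounded in
$\Omega$, and a solution of \eqref{NL}. Then $u\in G^s(\Omega)$ if and only if
\eqref{T} holds.
\end{thm}

\begin{rmk}
Since $\delta\le\sigma/3$, we have $2/\delta\ge6/\sigma>1+\frac1{2\sigma}$.
Thus all the indices of \cite{CLX} are included, and $a$, $F$, $\omega$ are
subject to no new assumption. The necessity of \eqref{T} is immediate. Its role
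is to show that no case in which the conclusion of \cite{CLX} is true has been
excluded. We do not address the separate question whether \eqref{T} becomes
automatic if one both takes $\omega$ Gevrey and imposes Gevrey bounds on the
data uniformly in $v$.
\end{rmk}

\begin{rmk}
For $V=\RR^n$, condition \eqref{T} depends only on $u$ at arbitrarily large
velocities. It holds for all compactly supported distributions, the usual
domain of an operator that is not properly supported. It also holds if
$|\partial^\alpha u|\le C^{|\alpha|+1}(|\alpha|!)^s\jap v^m$ on
$U\times\{|v|>R\}$ for some $C,m,R$. Indeed, take $u_1=(1-\chi(v))u$ with a
$G^s$ cutoff $\chi$ equal to $1$ for $|v|\le R+1$, and note that $A$ is
$(1-\triangle_v)^{n+1}$ followed by convolution in $v$ with a bounded, rapidly
decreasing function.
\end{rmk}

Three things make the proof short. First, we divide the equation by $a$ and
use \eqref{T} to localize in $(t,x)$ only. Then $A$ commutes with every
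derivative and every cutoff that we apply to the equation, and no commutator
with $A$ has to be estimated. Second, two explicit bounded multipliers give a
subelliptic estimate in product form. This estimate yields a whole derivative
at a time, so the induction on fractional Sobolev exponents in \cite{CLX} is
not needed. Third, one inequality for a generating polynomial bounds all
derivatives, in the linear and the semilinear case together.

The tools have earlier sources. The factor $a^{-1}$ is used in the energy
estimate of \cite{CLX}. The splitting at $|\eta|=|\xi|^{1/(1+2\sigma)}$ and
the use of bounded multipliers appear in \cite{LMP,AHL}, and \cite{CHLZ}
derives the index $1+1/(2\sigma)$ from a bilinear estimate of this kind. Nested
domains go back to Morrey and Nirenberg \cite{MN}, and we take the use of
majorants for the nonlinear term from Friedman \cite{Fr}. No result of
\cite{CLX} is used.

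Section \ref{s2} contains the subelliptic estimate and the smoothness of
solutions. In Section \ref{s3} we localize the estimate and differentiate the
equation. Both theorems are proved in Section \ref{s4}. The counterexamples,
on which the proofs do not depend, are in Section \ref{s5}.

\section{Subelliptic estimates}\label{s2}

We write $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and inner product of
$L^2(\RR^d)$, and $\hat w(\tau,\xi,\eta)$ for the unitary Fourier transform.
Put $\jap\eta=(1+|\eta|^2)^{1/2}$ and
\[
 L=a^{-1}\p=Y+A,\qquad Y=a^{-1}X,\qquad \eps=\frac{\sigma}{1+2\sigma}.
\]
Thus $Y$ is a real vector field with coefficients in $G^s(\Omega)$, and the
assumption on $s$ reads $2\eps s\ge1$. Since $A$ is a convolution in $v$, for
$\phi=\phi(y)$ we have
\begin{equation}\label{comm}
 L(\phi g)=\phi Lg+(Y\phi)g,\qquad
 L\partial^\alpha g=\partial^\alpha Lg-[\partial^\alpha,Y]g .
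\end{equation}

\begin{prp}\label{sub}
Let $\cO\Subset\Omega$ be open and $Q\subset\cO$ compact. There is a constant
$C$ such that
\begin{equation}\label{subest}
 \norm w_{H^\eps}^2\le C\big(\norm{Lw}_{L^2(\cO)}+\norm w\big)\norm w,
 \qquad w\in C_0^\infty(Q).
\end{equation}
\end{prp}

\begin{proof}
Let $E=(\norm{Lw}_{L^2(\cO)}+\norm w)\norm w$.

\smallskip
\textbf{Step 1: the variable $v$.} We have
$\RE(Lw,w)=(Aw,w)-\frac12((\operatorname{div}Y)w,w)$, and $1+p(\eta)$ is
comparable to $\jap\eta^{2\sigma}$. Hence
\begin{equation}\label{v}
 \norm{\jap{D_v}^\sigma w}^2\le CE .
\end{equation}
Choose $\chi\in C_0^\infty(\cO)$ equal to $1$ on $Q$, so that
$Xw=\chi aLw-\chi aAw$. Multiplication by $\chi a$ is bounded for the norm
$\norm{\jap{D_v}^\sigma\cdot}$, by interpolation between the exponents $0$ and
$1$. So for every measurable symbol $m(\tau,\xi,\eta)$ with $|m|\le1$,
\begin{equation}\label{mult}
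 |(Xw,m(D)w)|\le CE+C\norm{\jap{D_v}^{-\sigma}Aw}\,
 \norm{\jap{D_v}^\sigma m(D)w}\le CE .
\end{equation}

\textbf{Step 2: the variable $x$.} For $\xi\ne0$ take
\[
 m=\tanh\frac{\xi\cdot\eta}{\lambda|\xi|},\qquad
 \lambda=|\xi|^{1/(1+2\sigma)} .
\]
Note that $|\xi|/\lambda=\lambda^{2\sigma}=|\xi|^{2\eps}$. The function
$\xi\cdot\partial_\eta m$ is nonnegative, and it is at least
$|\xi|^{2\eps}/3$ when $|\eta|\le\lambda$. Therefore
$|\xi|^{2\eps}\le3\,\xi\cdot\partial_\eta m+|\eta|^{2\sigma}$ for all $\eta$.
As $\widehat{Xw}=(i\tau-\xi\cdot\partial_\eta)\hat w$, integration by parts in
$\eta$ gives
\[
 \RE(Xw,m(D)w)=\frac12\int(\xi\cdot\partial_\eta m)\,|\hat w|^2 .
\]
By \eqref{v} and \eqref{mult}, $\int|\xi|^{2\eps}|\hat w|^2\le CE$.

\smallskip
\textbf{Step 3: the variable $t$.} Let $|v|\le R$ on $Q$, let
$\Gamma=\{|\tau|\ge2R|\xi|\}$, and take
$m=\mathbf 1_\Gamma\operatorname{sgn}\tau$. After a Fourier transform in
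$(t,x)$ only, $X$ becomes multiplication by $i(\tau+v\cdot\xi)$, and
$m\,(\tau+v\cdot\xi)\ge\frac12\mathbf 1_\Gamma|\tau|$ for $|v|\le R$. So
\eqref{mult} gives $\int\mathbf 1_\Gamma|\tau||\hat w|^2\le CE$.

Finally, $2\eps\le1$ and $\eps\le\sigma$ imply
\[
 \jap{(\tau,\xi,\eta)}^{2\eps}\le
 C\big(\jap\eta^{2\sigma}+|\xi|^{2\eps}+\mathbf 1_\Gamma|\tau|\big),
\]
and the three steps yield \eqref{subest}.
\end{proof}

Smoothness now follows by the usual mollification argument. We use two
classical facts. If a family of Fourier multipliers has symbols bounded in
$S^r_{1,0}$, then its commutators with a vector field with $C_0^\infty$
coefficients are uniformly bounded from $H^r$ to $L^2$. If $G$ is smooth,
$r\ge0$ and $u\in L^\infty_{\rm loc}\cap H^r_{\rm loc}$, then
$G(z,u)\in H^r_{\rm loc}$. See \cite[Ch.~7 and 13]{Ta}, and \cite{Me} for the
second fact.

\begin{prp}\label{smooth}
Let $u$ be a distribution supported in $U\times K$, with $K\subset V$ compact.
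Assume either that $Lu\in C^\infty(\Omega)$, or that $u$ is locally bounded
and $Lu=G(z,u)$ in $\Omega$ with $G\in C^\infty(\Omega\times\CC)$. Then $u$ is
smooth.
\end{prp}

\begin{proof}
We claim that for every real $r$,
\begin{equation}\label{gain}
 u,\,Lu\in H^r_{\rm loc}(\Omega)\ \Longrightarrow\
 u\in H^{r+\eps}_{\rm loc}(\Omega).
\end{equation}
Let $w=\phi u$ with $\phi\in C_0^\infty(U)$. Then $w\in H^r$ has compact
support in some open $\cO\Subset\Omega$, and $Lw\in H^r_{\rm loc}(\Omega)$ by
\eqref{comm}. Cut off the convolution kernel of $\jap D^r$ smoothly to a small
neighborhood of $0$. The resulting operator $\Lambda$ differs from $\jap D^r$
by convolution with a Schwartz function. Let $\Lambda_h$ be $\Lambda$ composed
with a compactly supported mollifier at small scale $h$.

The functions $\Lambda_hw$ lie in $C_0^\infty(Q)$ for a fixed compact
$Q\subset\cO$. The operators $\Lambda_h$ commute with $A$, their kernels have
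small support, and their symbols are bounded in $S^r_{1,0}$. Hence
$\Lambda_hw$ and
\[
 L\Lambda_hw=\Lambda_hLw+[Y,\Lambda_h]w
\]
are bounded in $L^2(\cO)$ as $h\to0$. By \eqref{subest}, $\Lambda_hw$ is
bounded in $H^\eps$. So $\Lambda w\in H^\eps$, which proves \eqref{gain}.

Now iterate \eqref{gain}. In the first case we shrink $U$ so that
$u\in H^r_{\rm loc}(\Omega)$ for some $r$. In the second case we start from
$r=0$ and use the composition result at each step.
\end{proof}

\section{Cutoff functions and differentiation of the equation}\label{s3}

Fix a compact $K\subset V$ and a smoothly bounded open set $V'$ with
$K\subset V'\Subset V$. Fix $y_0\in U$ and $0<r_0\le1$ with
$\{|y-y_0|\le3r_0\}\subset U$. For $0\le\rho\le r_0$ set
\[
 \Omega_\rho=\{|y-y_0|<2r_0-\rho\}\times V',\qquad
 \norm g_\rho=c\sum_{|\beta|\le n+1}\norm{\partial^\beta g}_{L^2(\Omega_\rho)} .
\]
Since $n+1>d/2$, the space $H^{n+1}(\Omega_\rho)$ is an algebra of bounded
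functions. The sets $\Omega_\rho$ differ by dilations in $y$ of ratio at most
$2$, so one constant $c$ ensures
$\norm{fg}_\rho\le\norm f_\rho\norm g_\rho$ for all $\rho$.

\begin{lem}\label{one}
There is a constant $C$ with the following property. If $g$ is smooth and
supported in $U\times K$, if $\partial$ is any first order partial derivative,
and if $0\le\rho'<\rho\le r_0$ and $h\ge(\rho-\rho')^{-1}$, then
\begin{equation}\label{oneest}
 \norm{\partial g}_\rho\le C\Big(h^s\norm g_{\rho'}
 +\frac1h\norm{L\partial g}_{\rho'}
 +\frac1{h(\rho-\rho')}\norm{\partial g}_{\rho'}\Big).
\end{equation}
\end{lem}

\begin{proof}
Choose a cutoff $0\le\phi(y)\le1$, equal to $1$ for $|y-y_0|\le2r_0-\rho$ and
supported in $|y-y_0|<2r_0-\rho'$, with $|\nabla\phi|\le2/(\rho-\rho')$. We
apply Proposition \ref{sub} to $w=\phi\,\partial g$, with
$Q=\{|y-y_0|\le2r_0\}\times K$ and $\cO=\{|y-y_0|<3r_0\}\times V'$.

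Let $\Pi$ be the projection onto frequencies of modulus at most $h^s$. Since
$h\ge1$ and $2\eps s\ge1$, we have
$\norm w^2\le\norm{\Pi w}\norm w+h^{-1}\norm w_{H^\eps}^2$. By \eqref{subest},
\[
 \norm w\le\norm{\Pi w}+Ch^{-1}\big(\norm{Lw}_{L^2(\cO)}+\norm w\big).
\]
From $w=\partial(\phi g)-(\partial\phi)g$ we get
$\norm{\Pi w}\le3h^s\norm g_{L^2(\Omega_{\rho'})}$. Also
$Lw=\phi L\partial g+(Y\phi)\partial g$ by \eqref{comm}. This proves
\eqref{oneest} with $L^2(\Omega_\rho)$ and $L^2(\Omega_{\rho'})$ norms.

Apply this to $\partial^\beta g$ for $|\beta|\le n+1$, and sum. The
commutators $[\partial^\beta,Y]$ in \eqref{comm} are differential operators of
order at most $n+1$. They contribute $Ch^{-1}\norm{\partial g}_{\rho'}$, which
is covered by the last term of \eqref{oneest}.
\end{proof}

Now let $u$ be smooth and supported in $U\times K$, and suppose that
\begin{equation}\label{eq}
 Lu=G(z,u)\ \text{ in }\Omega,\qquad G\in G^s(\Omega\times\CC).
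\end{equation}
Put $Z=(z,\RE u,\IM u)$, so that the right side is $G\circ Z$. The norm of a
vector is the sum of the norms of its components. For $j\ge1$ define the
finite numbers
\[
 M_j=\frac1{(j!)^s}\,\sup_{0<\rho\le r_0}\,\max_{|\alpha|=j}\,
 \rho^{sj}\norm{\partial^\alpha Z}_\rho .
\]
Write $Y=\sum_iY_i\partial_i$. There is $B\ge1$ such that
\begin{equation}\label{B}
 \sum_i\norm{\partial^\gamma Y_i}_0\le B^k(k!)^s,\qquad
 \norm{(\partial^\gamma G)\circ Z}_0\le B^k(k!)^s,\qquad |\gamma|=k\ge1 .
\end{equation}
Indeed, $Z$ is a fixed smooth map on $\overline{\Omega}_0$, the norms involve
derivatives of $Y_i$ and $G$ of order at most $k+n+1$, and
$(k+n+1)!\le2^{k+n+1}k!\,(n+1)!$.

\begin{lem}\label{diff}
For $|\alpha|=j\ge1$ and $0<\rho\le r_0$ we have
$\rho^{sj}\norm{L\partial^\alpha u}_\rho\le j\,(j!)^sR_j$, where
\[
 R_j=\sum_{k=1}^jB^k\Big(M_{j-k+1}
 +\sum_{\substack{j_1+\dots+j_k=j\\ j_1,\dots,j_k\ge1}}
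 M_{j_1}\cdots M_{j_k}\Big).
\]
\end{lem}

\begin{proof}
By \eqref{comm},
$L\partial^\alpha u=\partial^\alpha(G\circ Z)-[\partial^\alpha,Y]u$. We shall
use the inequality
\begin{equation}\label{fact}
 k!\,j_1!\cdots j_k!\le j!\qquad(j_1+\dots+j_k=j,\ \ j_l\ge1).
\end{equation}
It holds because each permutation of $\{1,\dots,k\}$ extends to a map
$\{1,\dots,j\}\to\{1,\dots,k\}$ with fibers of sizes $j_1,\dots,j_k$, and there
are $j!/(j_1!\cdots j_k!)$ such maps. A special case is $k!\,(j-k+1)!\le j!$.

Leibniz' rule, \eqref{B} and $\rho\le1$ give
\begin{align*}
 \rho^{sj}\norm{[\partial^\alpha,Y]u}_\rho
 &\le\sum_{k=1}^j\binom jkB^k\big(k!\,(j-k+1)!\big)^sM_{j-k+1}\\
 &\le j\,(j!)^s\sum_{k=1}^jB^kM_{j-k+1},
\end{align*}
where we used $\binom jkk!\,(j-k+1)!\le j\cdot j!$.

By the chain rule, $\partial^\alpha(G\circ Z)$ is a sum over the partitions of
the $j$ differentiations into nonempty blocks. A partition into $k$ blocks
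contributes the $k$th differential of $G$ at $Z$, applied to the $k$
corresponding derivatives of $Z$. Each such partition has $k!$ orderings, and
there are $j!/(j_1!\cdots j_k!)$ ordered partitions with block sizes
$j_1,\dots,j_k$. Hence, by \eqref{B} and \eqref{fact},
\begin{align*}
 \rho^{sj}\norm{\partial^\alpha(G\circ Z)}_\rho
 &\le\sum_{k=1}^j\frac{B^k(k!)^s}{k!}\sum_{j_1+\dots+j_k=j}
 \frac{j!}{j_1!\cdots j_k!}\prod_{l=1}^k(j_l!)^sM_{j_l}\\
 &\le(j!)^s\sum_{k=1}^jB^k\sum_{j_1+\dots+j_k=j}M_{j_1}\cdots M_{j_k}.
\end{align*}
Adding the two bounds proves the lemma.
\end{proof}

\section{Gevrey regularity of the linear and semilinear equations}\label{s4}

\begin{prp}\label{gev}
A smooth solution $u$ of \eqref{eq} that is supported in $U\times K$ belongs
to $G^s(\Omega)$.
\end{prp}

\begin{proof}
\textbf{Step 1: a recursion.} Let $|\alpha|=j\ge2$, and write
$\partial^\alpha u=\partial g$, where $g$ is a derivative of $u$ of order
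$j-1$. Apply Lemma \ref{one} with
\[
 \rho'=(1-1/j)\rho,\qquad h=\kappa j/\rho,
\]
where $\kappa\ge1$ will be chosen below, and multiply by $\rho^{sj}/(j!)^s$.
We have $h(\rho-\rho')=\kappa$ and $(\rho/\rho')^j\le4$. By Lemma \ref{diff},
the three terms on the right of \eqref{oneest} are then at most $4^sC$ times
$\kappa^sM_{j-1}$, $R_j/\kappa$ and $M_j/\kappa$, respectively. Moreover
$M_j\le R_j$, and
$\norm{\partial^\alpha Z}_\rho\le2\norm{\partial^\alpha u}_\rho$ because
$j\ge2$. Thus
\begin{equation}\label{rec}
 M_j\le C_1\big(\kappa^sM_{j-1}+\kappa^{-1}R_j\big),\qquad j\ge2,
\end{equation}
with $C_1\ge1$ independent of $j$ and $\kappa$. Fix $\kappa=8BC_1$.

\smallskip
\textbf{Step 2: summation.} For $N\ge1$ let
$S(\theta)=\sum_{j=1}^NM_j\theta^j$. Suppose that $\theta\ge0$ and that both
$\theta$ and $S=S(\theta)$ are at most $1/(2B)$. Then
\[
 \sum_{j=1}^NR_j\theta^j\le\sum_{k\ge1}B^k\big(\theta^{k-1}S+S^k\big)\le4BS .
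\]
So \eqref{rec} gives $S\le M_1\theta+C_1\kappa^s\theta S+\frac12S$. As
$S\le\frac12$, it follows that
\begin{equation}\label{S}
 S(\theta)\le C_2\theta,\qquad C_2=2M_1+C_1\kappa^s\ge1 .
\end{equation}
Put $\theta_0=1/(4BC_2)$, which does not depend on $N$. The polynomial $S$
vanishes at $0$. It cannot take the value $1/(2B)$ on $[0,\theta_0]$, since
\eqref{S} would give $S\le1/(4B)$ at such a point. Hence
$M_N\theta_0^N\le S(\theta_0)<1$ for every $N$, and so
\[
 \norm{\partial^\alpha u}_{r_0}\le(\theta_0r_0^s)^{-|\alpha|}(|\alpha|!)^s,
 \qquad|\alpha|\ge1 .
\]
By Sobolev embedding, $u\in G^s(\Omega_{r_0})$. The point $y_0$ was arbitrary
and $u$ vanishes for $v\notin K$, so $u\in G^s(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
For Theorem \ref{th1}, set $F(z,q)=(\p u)(z)$, so that \eqref{NL} holds in
both cases.

If $u\in G^s(\Omega)$, then $Au=a^{-1}(F(z,u)-Xu)\in G^s(\Omega)$, and
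\eqref{T} holds with $u_0=0$.

Conversely, assume \eqref{T}. Then $Lu_0=G(z,u_0)$ in $\Omega$, where
\[
 G(z,q)=a^{-1}F(z,q+u_1(z))-Yu_1(z)-Au_1(z)
\]
belongs to $G^s(\Omega\times\CC)$. In Theorem \ref{th1} this function does not
depend on $q$, and in Theorem \ref{th2} the function $u_0$ is locally bounded.
In either case $u_0$ is smooth by Proposition \ref{smooth}, and
$u_0\in G^s(\Omega)$ by Proposition \ref{gev}. Therefore
$u=u_0+u_1\in G^s(\Omega)$.
\end{proof}

\section{The role of large velocities}\label{s5}

We show that \eqref{T} cannot be dropped. Here $a=1$, $\Omega=\RR^d$ and
$s>1$. Related effects of nonlocal tails are known: exterior data can spoil
time regularity for the fractional heat equation \cite{CD}, and the Harnack
inequality fails for the fractional Kolmogorov equation \cite{KW}.

\begin{exa}\label{e1}
The function \eqref{ex} is bounded on each strip $|t|\le T$. It satisfies
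$Xu=-p(te_1)u$ and $Au=p(te_1)u$, so $\p u=0$. If $u\in G^s$, then
$p(te_1)=-\partial_tu(t,0,0)/u(t,0,0)$ is $G^s$ in $t$. On $1<t<2$ we have
$p(te_1)^{1/2}=t+(t^\sigma-t)\omega(te_1)$, so $\omega(te_1)$ is $G^s$ there
too. But $\omega$ is only required to be smooth. Thus, for general $\omega$,
even the assumptions $a=1$ and $\p u=0$ do not give Gevrey regularity.
\end{exa}

\begin{exa}\label{e2}
Let $\omega$ be any admissible function, and let $0\ne\psi\in G^s(\RR^n)$ have
compact support. Then $A\psi$ does not have compact support. Otherwise
$p\hat\psi$ and $|\eta|^2\hat\psi$ would be analytic and equal near $0$, hence
equal everywhere. This would force $\hat\psi=0$ for $|\eta|\ge2$, and so
$\psi=0$. We can therefore choose points $v_k\notin\supp\psi$ with
$|v_k|\to\infty$ and $A\psi(v_k)\ne0$.

For $\lambda>0$ let $w_\lambda=(i\lambda+A)^{-1}\psi$. Then
$|w_\lambda|\le C/\lambda$, and the identity
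\[
 \frac1{i\lambda+p}=\frac1{i\lambda}+\frac p{\lambda^2}
 -\frac{p^2}{\lambda^2(i\lambda+p)}
\]
shows that $\lambda^2w_\lambda(v_k)\to A\psi(v_k)$ as $\lambda\to\infty$.
Choose increasing integers $\lambda_k\ge2^k$ with
$|w_{\lambda_k}(v_k)|\ge\lambda_k^{-3}$, and set
\[
 u=\sum_ke^{i\lambda_kt}\,w_{\lambda_k}(v+v_k).
\]
The series converges uniformly, so $u$ is bounded and continuous, and
\[
 \p u=\sum_ke^{i\lambda_kt}\,\psi(v+v_k).
\]
This sum is locally finite, so $\p u\in G^s(\RR^d)$. However, $u(t,x,0)$ is
$2\pi$-periodic in $t$, and its Fourier coefficients $w_{\lambda_k}(v_k)$ are
not $o(\lambda_k^{-3})$. Hence $u\notin C^3$. If $\omega$ is even, $\RE u$ is a
real example.
\end{exa}

\begin{rmk}
Example \ref{e2} contradicts Theorem 1.1 of \cite{CLX} as printed, and also
Theorem 1.2 there, with $F$ independent of $u$. It is consistent with
\cite{LMP}, where the regularity of $\p u$ is assumed globally in $v$. The
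tail is lost in Step 1 of the proof of \cite[Lemma 4.5]{CLX}, where a velocity
cutoff is inserted to the right of a nonlocal commutator. The omitted term is
estimated in \cite[Remark 3.1]{CLX} by a norm over all velocities, which the
induction hypothesis does not control.
\end{rmk}

\end{document}
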